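\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Curr}{\operatorname{Curr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\RSp}{\Xi^{\mathrm{RSp}}_{\mathrm{cl}}}

\begin{document}

\title[Amenability and ratios of lengths]{The action of the mapping class
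group on real spectrum compactifications: amenability and ratios of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mapping class group of a surface of finite type acts
topologically amenably on the real spectrum compactification of the space of
maximal representations into $Sp(2n,\R)$. This answers a question of Burger,
Iozzi, Parreau and Pozzetti. For closed surfaces we prove the same for Hitchin
components and, more generally, for spaces of $\Theta$-positive
representations.

These results come from a theorem about geodesic currents: the action is
amenable on the compact space of all limits of ratios of intersection numbers
with simple closed curves. We also show that this space has a unique minimal
closed invariant subset.
\end{abstract}

\subjclass[2020]{Primary 57K20, Secondary 22D40, 14P10, 20F65}
\keywords{mapping class groups, amenable actions, geodesic currents, real
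spectrum, higher Teichm\"uller theory}

\maketitle

\section{Introduction}

Let $S$ be an oriented hyperbolic surface of finite type. The mapping class
group $\Mod(S)$ acts properly on Teichm\"uller space, and much of what is known
about $\Mod(S)$ comes from extending this action to a compactification. On
Thurston's boundary $\PML(S)$ little remains of properness: the stabilizer of a
simple closed curve is, outside of a few small cases, non-amenable. The natural
substitute for properness on a compact space is \emph{topological amenability}
(Definition~\ref{defn:amen}). Kida~\cite{Kid} and Hamenst\"adt~\cite{Ham} proved
that $\Mod(S)$ admits amenable actions on compact spaces. In particular,
Hamenst\"adt showed that its action on the space of complete geodesic
laminations is amenable. That space, however, does not compactify
Teichm\"uller space.

Real algebraic geometry provides a compactification which is much finer than
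Thurston's. Brumfiel~\cite{Br} compactified Teichm\"uller space by the closed
points of its real spectrum, and Burger, Iozzi, Parreau and
Pozzetti~\cite{BIPP1,BIPP4} developed this construction for general character
varieties. To a closed semialgebraic set $\Xi$ of characters it associates a
compact metrizable space $\RSp$, whose ideal points come from representations
over non-Archimedean real closed fields. When $\Xi$ is the space of maximal
representations into $Sp(2n,\R)$, they proved that the point stabilizers in
$\Mod(S)$ are virtually abelian, and they asked whether the action is
topologically amenable \cite[Question~3.23]{BIPP1}. We show that it is, and that
the same is true for the other higher Teichm\"uller spaces.

\begin{theor}\label{A}
Let $\Xi$ be one of the following spaces of conjugacy classes of
representations of $\pi_1(S)$:
\begin{enumerate}
\item the maximal representations into $Sp(2n,\R)$, where $n\ge1$ and $S$ is
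closed or punctured;
\item a Hitchin component for $PSL(d,\R)$, where $d\ge2$ and $S$ is closed;
\item the $\Theta$-positive representations into a simple linear algebraic Lie
group with a $\Theta$-positive structure, where $S$ is closed.
\end{enumerate}
Then the action of $\Mod(S)$ on $\RSp$ is topologically amenable.
\end{theor}

To our knowledge this is new already for Brumfiel's compactification of
Teichm\"uller space. It extends the statement about stabilizers from points to
measures:

\begin{cor}\label{cor:intro}
Let $\Xi$ be as in Theorem~\ref{A}. Every subgroup of $\Mod(S)$ that preserves
a Borel probability measure on $\RSp$ is virtually abelian. Moreover, the full
and the reduced crossed products of $C(\RSp)$ by $\Mod(S)$ coincide and are
nuclear.
\end{cor}

The proof of Theorem~\ref{A} uses only a small part of the information carried
by a point of the real spectrum, namely the ratios of lengths of simple closed
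curves. Let $\cS$ be the set of these curves, and let $\Curr^+(S)$ be the set of
geodesic currents $\mu$ with $i(\mu,\alpha)>0$ for all $\alpha\in\cS$. For such
a current put
\[
r_\mu(\alpha,\beta)=\frac{i(\mu,\alpha)}{i(\mu,\beta)},
\qquad \alpha,\beta\in\cS .
\]
We define the \emph{ratio space} $\cR(S)$ to be the closure of
$\{r_\mu:\mu\in\Curr^+(S)\}$ in $[0,\infty]^{\cS\times\cS}$. It is compact and
metrizable, and $\Mod(S)$ acts on it by
$(\phi r)(\alpha,\beta)=r(\phi^{-1}\alpha,\phi^{-1}\beta)$. Liouville currents
place Teichm\"uller space inside $\cR(S)$. A point of Thurston's boundary sees
only the fastest growing lengths, whereas a point of $\cR(S)$ also compares the
slower ones with each other. This turns out to be enough:

\begin{theor}\label{B}
The action of $\Mod(S)$ on $\cR(S)$ is topologically amenable. More generally,
so is every continuous action of $\Mod(S)$ on a compact metrizable space that
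admits an equivariant Borel map to $\cR(S)$.
\end{theor}

We also identify the minimal set of this action. It is an amenable extension of
$\PML(S)$ in which no filling lamination has been blown up.

\begin{theor}\label{C}
The space $\cR(S)$ has a unique minimal non-empty closed $\Mod(S)$-invariant
subset $\mathcal M$. There is a continuous equivariant surjection
$\mathcal M\to\PML(S)$ whose fiber over each lamination with minimal filling
support is a single point.
\end{theor}

Here is an outline of the proof of Theorem~\ref{B}. A point $r\in\cR(S)$ has a
leading term on every subsurface $Y$, given by a non-zero current on $Y$. This
leading term singles out either finitely many curves in $Y$, or one minimal
lamination filling $Y$. In the first case we cut along each of the curves in
turn, and look at the leading terms on what is left. After finitely many steps
we have finitely many laminations, each of which has only finitely many
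completions. Thus $r$ determines a non-empty finite set of complete
laminations, in a Borel and equivariant way, and we average Hamenst\"adt's
almost equivariant measures over this set. The construction is
discontinuous, but by a criterion of Ozawa this does not matter.

Proving amenability by induction over subsurfaces is due to Kida~\cite{Kid};
see~\cite{BGH} for the version for $Out(F_N)$. The trichotomy of
Section~\ref{sect:zero} is a variant of the decomposition theory for currents
in~\cite{BIPP2}, and we include a proof of the form that we need. The link
between higher Teichm\"uller spaces and currents is due to Martone and
Zhang~\cite{MZ}, and was extended in~\cite{BIPP3,BGLPW}.

\section{Basic definitions}

\begin{conv}
Throughout, $S=\Gamma\backslash\Hy$ is a connected oriented complete hyperbolic
surface of finite area, with genus $g$ and $p\ge0$ punctures. We assume that
$\xi(S):=3g-3+p\ge1$, since otherwise $\Mod(S)$ is finite and
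Theorem~\ref{A} is trivial. Mapping classes preserve the orientation.

A \emph{curve} is an essential non-peripheral simple closed curve, identified
with its geodesic representative, and $\cS(S)$ is the set of curves. Two
geodesics \emph{cross} if they meet transversely. Geodesic laminations are
compact, and $\ML(S)$ is the space of measured laminations. Multiples of curves
are dense in $\ML(S)$, and $\Mod(S)$ acts minimally on the compact space
$\PML(S)$; see~\cite{FLP}.
\end{conv}

\begin{defn}[Pieces]
A \emph{piece} is a component $Y$ of the complement of a possibly empty family
of disjoint curves. There are countably many pieces. We view $Y$ as a punctured
surface, so that $\xi(Y)=0$ exactly when $Y$ is a pair of pants. There are
natural inclusions $\cS(Y)\subseteq\cS(S)$ and $\ML(Y)\subseteq\ML(S)$. When we
speak of currents on $Y$ we use an auxiliary complete hyperbolic metric of
finite area on $Y$.

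A \emph{filling pair} in $Y$ is a pair of curves in $\cS(Y)$ that cuts $Y$ into
discs and once-punctured discs. Filling pairs exist when $\xi(Y)\ge1$. Every
complete geodesic of the auxiliary metric crosses a member of any given filling
pair, because a lift of a complementary region has at most one point at
infinity.
\end{defn}

\begin{defn}[Geodesic currents]
Let $\mathcal G$ be the space of unoriented complete geodesics in $\Hy$. A
\emph{geodesic current} on $S$ is a $\Gamma$-invariant Radon measure on
$\mathcal G$. The space $\Curr(S)$ of currents has the weak-$*$ topology. We put
no condition on the support, so geodesics may run into the cusps.

Let $\gamma\in\Gamma$ represent a curve $\alpha$, and let
$\mathcal G_\gamma\subseteq\mathcal G$ be the set of geodesics that cross the
axis of $\gamma$. The \emph{intersection number} $i(\mu,\alpha)$ is the
$\mu$-measure of any Borel fundamental domain for $\langle\gamma\rangle$ in
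$\mathcal G_\gamma$.
\end{defn}

The following facts are due to Bonahon~\cite{Bo86,Bo88}; see
\cite[Section~2]{BIPP2} for the form stated here, which allows cusps.

\begin{prop}\label{prop:bonahon}
\begin{enumerate}
\item Every sequence of non-zero currents has a subsequence which, after
rescaling, converges to a non-zero current.
\item The intersection number extends to a continuous $\Mod(S)$-invariant
function $i:\Curr(S)\times\ML(S)\to[0,\infty)$, homogeneous in each variable.
\item We have $i(\mu,\lambda)=0$ if and only if no geodesic in $\supp\mu$
crosses a leaf of $\supp\lambda$.
\end{enumerate}
\end{prop}

\begin{defn}[Amenable actions]\label{defn:amen}
Let a countable group $H$ act by homeomorphisms on a compact Hausdorff space
$X$, and let $\Prob(H)\subseteq\ell^1(H)$ be the set of probability measures on
$H$. The action is \emph{topologically amenable} if there are continuous maps
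$m_n:X\to\Prob(H)$ such that for every $h\in H$
\[
\lim_{n\to\infty}\ \sup_{x\in X}\ \|m_n(hx)-h\,m_n(x)\|_1=0 .
\]
\end{defn}

\begin{prop}[\cite{Oz}; see also {\cite[Proposition~5.2.1]{BO}}]
\label{prop:ozawa}
Suppose there are Borel maps $m_n:X\to\Prob(H)$ such that
$\|m_n(hx)-h\,m_n(x)\|_1\to0$ for all $h\in H$ and $x\in X$. Then the action is
topologically amenable.
\end{prop}

\section{Conventions regarding laminations}

We use the standard structure theory of geodesic laminations~\cite{CB,FLP}. Let
$\lambda$ be a minimal lamination which is not a curve. Every half-leaf is
dense in $\lambda$, and $\lambda$ lies in a smallest piece $W$. The components
of $W-\lambda$ are ideal polygons, once-punctured ideal polygons and
\emph{crowns}. A crown is an annulus bounded on one side by a boundary curve of
$W$ and on the other by finitely many leaves of $\lambda$; there is one for
each boundary component of $W$. We say that $\lambda$ \emph{fills} $W$.

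\begin{lem}\label{lem:closure}
Let $\lambda$ be a minimal lamination that fills $S$, and let $c\in\mathcal G$
cross no lift of a leaf of $\lambda$. Then the closure of $\Gamma c$ contains
all lifts of leaves of $\lambda$.
\end{lem}

\begin{proof}
Either $c$ is a lifted leaf, or it lies in a lift of a complementary region.
The points at infinity of such a lift are endpoints of leaves, together with at
most one parabolic point. So in both cases one end of $c$ is asymptotic to a
lifted half-leaf, and half-leaves are dense in $\lambda$.
\end{proof}

If $\xi(S)\ge2$, let $\CL$ be the space of \emph{complete} laminations, with
the Hausdorff topology. These are the maximal laminations that are Hausdorff
limits of curves.

\begin{thm}[Hamenst\"adt \cite{Ham}]\label{thm:ham}
The space $\CL$ is non-empty, compact and metrizable, and the action of
$\Mod(S)$ on it is topologically amenable.
\end{thm}

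If $\xi(S)=1$, we put $\CL=\PML(S)$ and identify each point of it with its
support. Theorem~\ref{thm:ham} then remains true: up to finite kernel, the
action is that of the discrete group $PSL(2,\mathbb Z)$ on $\mathbb P^1(\R)$.

\begin{defn}[Terminal laminations]
A \emph{terminal lamination} of a piece $Y$ is the union of a possibly empty
family $C$ of disjoint curves in $\cS(Y)$ and, for each component $Y'$ of $Y-C$
with $\xi(Y')\ge1$, of a minimal lamination that fills $Y'$. The only terminal
lamination of a pair of pants is the empty one.
\end{defn}

\begin{lem}\label{lem:terminal}
\begin{enumerate}
\item The set of pairs $([\lambda],\Lambda)\in\PML(S)\times\CL$ with
$\supp\lambda\subseteq\Lambda$ is closed.
\item Every terminal lamination of $S$ is contained in at least one, and in
only finitely many, elements of $\CL$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\xi(S)=1$, the set in (1) is the diagonal, and each terminal lamination is
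the support of exactly one point of $\PML(S)$. So assume that $\xi(S)\ge2$.

If $\lambda_j\to\lambda$, then every leaf of $\supp\lambda$ is a limit of
leaves of $\supp\lambda_j$. This gives (1).

The projection of the set in (1) to $\PML(S)$ is closed and invariant. It is
non-empty, since every non-empty lamination contains the support of a measured
lamination. By minimality it is all of $\PML(S)$. A terminal lamination $\nu$
is the support of a measured lamination, and so it lies in some
$\Lambda\in\CL$.

Each leaf of $\Lambda-\nu$ is a simple complete geodesic in a component of
$S-\nu$, and it suffices to see that there are finitely many such geodesics.
There are finitely many components, each of them an ideal polygon, a
once-punctured ideal polygon, a crown or a pair of pants. A polygon has
finitely many diagonals. In the universal cover of a punctured polygon or of a
crown, the ideal vertices form a sequence which is shifted by the cyclic deck
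group. A lift of a simple geodesic either joins two vertices at most one period
apart, or joins a vertex to a fixed point of the deck group; so there are
finitely many orbits of them. In a pair of pants, a simple complete geodesic is
determined by one of the six essential simple arcs and by the directions in
which its ends spiral.
\end{proof}

\section{Leading terms on subsurfaces}

\begin{conv}
In this section $Y$ is a piece with $\xi(Y)\ge1$.
\end{conv}

\begin{lem}\label{lem:restrict}
For every $\mu\in\Curr(S)$ there is a current $\mu_Y\in\Curr(Y)$ such that
$i(\mu_Y,\alpha)=i(\mu,\alpha)$ for all $\alpha\in\cS(Y)$.
\end{lem}

\begin{proof}
Let $\widetilde Y\subseteq\Hy$ be a component of the preimage of $Y$, and let
$\Gamma_Y\le\Gamma$ be its stabilizer. The auxiliary metric on $Y$ gives a
second action of $\Gamma_Y$ on $\Hy$, as a lattice. The two actions on the
circle at infinity are related by a continuous, monotone, equivariant
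surjection $\pi$ from the first circle to the second. It collapses each closed
interval cut off by a boundary geodesic of $\widetilde Y$ to a parabolic point,
and all its other fibers are points.

Restrict $\mu$ to the set of geodesics $\{a,b\}$ with $\pi(a)\ne\pi(b)$, and let
$\mu_Y$ be the image of this measure under
$\{a,b\}\mapsto\{\pi(a),\pi(b)\}$. The preimage of a compact set of geodesics is
a closed set of pairs that avoids the diagonal, and hence is compact. Thus
$\mu_Y$ is a $\Gamma_Y$-invariant Radon measure.

Let $\gamma\in\Gamma_Y$ represent $\alpha\in\cS(Y)$. Then $\gamma$ is
hyperbolic for both actions, so the fibers of $\pi$ over its fixed points are
single points. By monotonicity, $\{a,b\}$ crosses the first axis of $\gamma$ if
and only if $\{\pi(a),\pi(b)\}$ crosses the second. The preimage of a
fundamental domain for $\langle\gamma\rangle$ in the second set
$\mathcal G_\gamma$ is therefore a fundamental domain in the first, and the two
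intersection numbers agree.
\end{proof}

\begin{prop}\label{prop:leading}
For every $r\in\cR(S)$ there is a non-zero current $\nu\in\Curr(Y)$ with the
following properties.
\begin{enumerate}
\item If $\alpha,\beta\in\cS(Y)$ and $i(\nu,\beta)>0$, then
$r(\alpha,\beta)=i(\nu,\alpha)/i(\nu,\beta)$.
\item For every filling pair $\beta_1,\beta_2$ in $Y$ and every
$\alpha\in\cS(Y)$ we have $i(\nu,\beta_1)+i(\nu,\beta_2)>0$ and
\begin{equation}\label{eq:L}
\frac{i(\nu,\alpha)}{i(\nu,\beta_1)+i(\nu,\beta_2)}
=\frac1{r(\beta_1,\alpha)+r(\beta_2,\alpha)} .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\mu_k\in\Curr^+(S)$ with $r_{\mu_k}\to r$. The currents $(\mu_k)_Y$ are
non-zero by Lemma~\ref{lem:restrict}. Rescaling $\mu_k$ does not change
$r_{\mu_k}$. So, by Proposition~\ref{prop:bonahon} applied to $Y$, we may pass
to a subsequence and assume that $(\mu_k)_Y\to\nu\ne0$. Then
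$i(\mu_k,\alpha)\to i(\nu,\alpha)$ for all $\alpha\in\cS(Y)$, which gives (1).

A geodesic in $\supp\nu$ crosses a lift of $\beta_1$ or of $\beta_2$, so the
denominator on the left of \eqref{eq:L} is positive. The identity \eqref{eq:L}
holds with $\mu_k$ and $r_{\mu_k}$ in place of $\nu$ and $r$. It passes to the
limit because addition and inversion are continuous on $[0,\infty]$.
\end{proof}

\begin{defn}[Leading term]\label{defn:leading}
Fix once and for all a filling pair $\beta_1,\beta_2$ in each piece $Y$ with
$\xi(Y)\ge1$. The \emph{leading term of $r$ on $Y$} is the continuous
homogeneous function
\[
L_{r,Y}:\ML(Y)\to[0,\infty),\qquad
L_{r,Y}(\lambda)=\frac{i(\nu,\lambda)}{i(\nu,\beta_1)+i(\nu,\beta_2)} ,
\]
where $\nu$ is given by Proposition~\ref{prop:leading}.
\end{defn}

By \eqref{eq:L} and the density of multiples of curves, $L_{r,Y}$ does not
depend on the choice of $\nu$.

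\begin{cor}\label{cor:leading}
\begin{enumerate}
\item For each $\alpha\in\cS(Y)$ the number $L_{r,Y}(\alpha)$ depends
continuously on $r$.
\item For each $\phi\in\Mod(S)$ the function $L_{\phi r,\phi Y}\circ\phi$ is a
positive multiple of $L_{r,Y}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from \eqref{eq:L}. On curves, the function
$L_{\phi r,\phi Y}\circ\phi$ is the right-hand side of \eqref{eq:L} for another
filling pair in $Y$. Hence it is a positive multiple of $i(\nu,\cdot)$, and (2)
follows by continuity.
\end{proof}

\section{The zero set of a current}\label{sect:zero}

\begin{conv}
In this section $Y$ is a complete hyperbolic surface of finite area with
$\xi(Y)\ge1$, $\nu\in\Curr(Y)$ is non-zero, and $L=i(\nu,\cdot)$ is the
corresponding function on $\ML(Y)$.
\end{conv}

\begin{lem}\label{lem:pencil}
Let $\lambda$ be a minimal lamination in $Y$ which is not a curve, and let
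$a\in\partial\Hy$ be an endpoint of a lifted leaf. Then the set of geodesics
ending at $a$ has $\nu$-measure zero.
\end{lem}

\begin{proof}
The half-leaf in question stays in a compact set, and it does not spiral onto a
closed geodesic. Hence $a$ has trivial stabilizer in $\pi_1(Y)$. Choose points
$x_j\to a$ on the lifted leaf, and distinct elements $\gamma_j\in\pi_1(Y)$ such
that the points $\gamma_jx_j$ stay in a fixed ball.

Let $P$ be a compact set of geodesics ending at $a$. For large $j$, all members
of $P$ pass within distance one of $x_j$, so the sets $\gamma_jP$ lie in a
fixed compact subset of $\mathcal G$. The points $\gamma_ja$ are distinct, so
each geodesic belongs to at most two of these sets. All of them have measure
$\nu(P)$, and $\nu$ is finite on compact sets. Therefore $\nu(P)=0$.
\end{proof}

\begin{prop}\label{prop:trichotomy}
Put $Z=\{\alpha\in\cS(Y):L(\alpha)=0\}$. Exactly one of the following holds.
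\begin{enumerate}
\item[(I)] The set $Z$ is non-empty. In this case
\[
E=\{\alpha\in Z: i(\alpha,\beta)=0\text{ for all }\beta\in Z\}
\]
is non-empty and finite.
\item[(II)] The function $L$ is positive on $\ML(Y)-\{0\}$. In this case the
set $E$ of curves at which $L|_{\cS(Y)}$ attains its minimum is non-empty and
finite.
\item[(III)] The set $Z$ is empty, but $L$ vanishes on some non-zero measured
lamination. In this case all such laminations have the same support, which is
minimal and fills $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
The three hypotheses are exhaustive and mutually exclusive.

(I) The curves in $E$ are pairwise disjoint, so $E$ is finite. Let $W$ be the
subsurface filled by $Z$; it may be disconnected and may have annular
components. Thus there is a finite set $Z_0\subseteq Z$ such that $W$ is a
regular neighborhood of the union $U$ of the geodesics in $Z_0$, together with
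the complementary discs and once-punctured discs, and every curve of $Z$ is
isotopic into $W$. No geodesic in $\supp\nu$ crosses a lift of a curve in
$Z_0$. Since $\nu\ne0$, it follows that $W\ne Y$. So $W$ has a boundary
component $\delta\in\cS(Y)$, and $i(\delta,\beta)=0$ for all $\beta\in Z$.

The curve $\delta$ is homotopic to a loop in $U$. A geodesic $c$ that crosses a
lift of $\delta$ must meet the corresponding lift of this loop, and hence it
meets a lift of a curve in $Z_0$. It is not equal to that lift, because curves
in $Z_0$ do not cross $\delta$. So $c$ crosses it, and $c\notin\supp\nu$. This
shows that $L(\delta)=0$, and thus $\delta\in E$.

(II) By compactness of $\PML(Y)$, the function $L$ is bounded below by a
positive multiple of hyperbolic length. Hence only finitely many curves have
$L$ below any given bound.

(III) Let $\lambda\ne0$ satisfy $L(\lambda)=0$, and let $\lambda_0$ be a minimal
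component of its support. No geodesic in $\supp\nu$ crosses $\lambda_0$. Since
$Z$ is empty, $\lambda_0$ is not a curve.

Suppose that $\lambda_0$ does not fill $Y$. Then some $\delta\in\cS(Y)$ bounds a
crown of $\lambda_0$. Lift this crown to a convex region of $\Hy$, bounded by a
lift $\widetilde\delta$ of $\delta$ and by lifted leaves. A geodesic that
crosses $\widetilde\delta$ enters this region. It then either crosses one of
the leaves, or ends at one of the countably many ideal vertices. The geodesics
of the first kind lie outside $\supp\nu$, and those of the second kind form a
null set by Lemma~\ref{lem:pencil}. Thus $L(\delta)=0$, a contradiction.

So $\lambda_0$ fills $Y$, and $\supp\lambda=\lambda_0$. Applying
Lemma~\ref{lem:closure} to a geodesic in the closed invariant set $\supp\nu$,
we see that $\supp\nu$ contains all lifted leaves of $\lambda_0$. Now let
$\lambda'\ne0$ also satisfy $L(\lambda')=0$. Its support is minimal by what we
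have just proved, and it does not cross $\lambda_0$. By
Lemma~\ref{lem:closure} it contains $\lambda_0$, and so it equals $\lambda_0$.
\end{proof}

\section{Amenability of the ratio space}

\begin{conv}
Let $r\in\cR(S)$ and let $Y$ be a piece with $\xi(Y)\ge1$. We say that $(r,Y)$
has \emph{type} I, II or III according to the case of
Proposition~\ref{prop:trichotomy} that applies to $L_{r,Y}$. In types I and II
we write $E_{r,Y}$ for the finite set of curves given there. In type III we
write $\lambda_{r,Y}$ for the minimal lamination given there, realized in $S$.
\end{conv}

These objects do not change when $L_{r,Y}$ is multiplied by a positive
constant. Hence, by Corollary~\ref{cor:leading}, the pair $(\phi r,\phi Y)$ has
the same type as $(r,Y)$, and
\begin{equation}\label{eq:equiv}
E_{\phi r,\phi Y}=\phi E_{r,Y},\qquad\text{respectively}\qquad
\lambda_{\phi r,\phi Y}=\phi\lambda_{r,Y}.
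\end{equation}

\begin{defn}[Adapted laminations]\label{defn:adapted}
Let $\Lambda\in\CL$. By induction on $\xi(Y)$ we define what it means for
$\Lambda$ to be \emph{adapted to $r$ on $Y$}.
\begin{enumerate}
\item If $\xi(Y)=0$, there is no condition.
\item If $(r,Y)$ has type III, we require that $\lambda_{r,Y}\subseteq\Lambda$.
\item If $(r,Y)$ has type I or II, we require that some $\alpha\in E_{r,Y}$ be
a leaf of $\Lambda$, and that for this $\alpha$ the lamination $\Lambda$ be
adapted to $r$ on each component of $Y-\alpha$.
\end{enumerate}
Let $\Phi(r)$ be the set of all $\Lambda\in\CL$ that are adapted to $r$ on $S$.
\end{defn}

\begin{prop}\label{prop:Phi}
For every $r\in\cR(S)$ the set $\Phi(r)$ is non-empty and finite, and
$\Phi(\phi r)=\phi\Phi(r)$ for all $\phi\in\Mod(S)$. Moreover, the set
$\{(r,\Lambda):\Lambda\in\Phi(r)\}$ is Borel in $\cR(S)\times\CL$.
\end{prop}

\begin{proof}
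Equivariance follows from \eqref{eq:equiv} by induction on $\xi(Y)$.

We claim that for each piece $Y$ there is a non-empty finite set
$\mathcal T_{r,Y}$ of terminal laminations of $Y$, such that $\Lambda$ is
adapted to $r$ on $Y$ if and only if it contains one of them. For a pair of
pants take the empty lamination, and in type III take $\lambda_{r,Y}$. In types
I and II take all unions of a curve $\alpha\in E_{r,Y}$ with one member of
$\mathcal T_{r,Y'}$ for each component $Y'$ of $Y-\alpha$. This proves the claim
by induction. For $Y=S$, Lemma~\ref{lem:terminal}(2) now shows that $\Phi(r)$
is non-empty and finite.

It remains to check measurability. Let $\xi(Y)\ge1$, and let
$P_Y\subseteq\ML(Y)$ be the compact set of measured laminations of length one.
Multiples of curves form a countable dense subset of $P_Y$. So, by
Corollary~\ref{cor:leading}(1), the distance from $L_{r,Y}|_{P_Y}$ to any fixed
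element of the separable Banach space $C(P_Y)$ is a Borel function of $r$.
Hence $r\mapsto L_{r,Y}|_{P_Y}$ is a Borel map into $C(P_Y)$.

The set of $r$ for which $(r,Y)$ has type I is a countable union of closed
sets. The set for type II is the preimage of the open set of positive functions
in $C(P_Y)$. So all three types define Borel sets. For a fixed curve $\alpha$,
the condition $\alpha\in E_{r,Y}$ is expressed, in type I and in type II, by
countably many equalities and inequalities between values of $L_{r,Y}$ on
curves, and so it is Borel. The condition $\alpha\subseteq\Lambda$ is closed.

In type III, we have $\lambda_{r,Y}\subseteq\Lambda$ if and only if there is
$\lambda\in P_Y$ with $L_{r,Y}(\lambda)=0$ and $\supp\lambda\subseteq\Lambda$.
By Lemma~\ref{lem:terminal}(1), the set
\[
\{(f,\Lambda,\lambda)\in C(P_Y)\times\CL\times P_Y:\
f(\lambda)=0,\ \supp\lambda\subseteq\Lambda\}
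\]
is closed. Since $P_Y$ is compact, its projection to $C(P_Y)\times\CL$ is
closed too. Thus condition (2) of Definition~\ref{defn:adapted} is Borel in
$(r,\Lambda)$. As there are only countably many curves, induction on $\xi(Y)$
shows that being adapted on $Y$ is a Borel condition.
\end{proof}

We can now prove Theorem~\ref{B}.

\begin{thm}\label{thm:ratio}
Let $\Mod(S)$ act by homeomorphisms on a compact metrizable space $X$, and
suppose that there is an equivariant Borel map $f:X\to\cR(S)$. Then the action
on $X$ is topologically amenable. In particular this holds for $X=\cR(S)$.
\end{thm}

\begin{proof}
Let $m_n:\CL\to\Prob(\Mod(S))$ be the maps provided by Theorem~\ref{thm:ham},
and put
\[
M_n(r)=\frac1{|\Phi(r)|}\sum_{\Lambda\in\Phi(r)}m_n(\Lambda),
\qquad r\in\cR(S).
\]
By Proposition~\ref{prop:Phi} and the Lusin--Novikov theorem
\cite[Theorem~18.10]{Ke}, the graph of $\Phi$ is a countable disjoint union of
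graphs of partially defined Borel maps. Hence $M_n$ is Borel. Since $\phi$ maps
$\Phi(r)$ bijectively onto $\Phi(\phi r)$, we have
\[
\|M_n(\phi r)-\phi M_n(r)\|_1\le
\sup_{\Lambda\in\CL}\|m_n(\phi\Lambda)-\phi\,m_n(\Lambda)\|_1 ,
\]
and the right-hand side tends to zero. Now apply
Proposition~\ref{prop:ozawa} to the maps $M_n\circ f$.
\end{proof}

\section{The real spectrum}

\begin{conv}
In this section ``semialgebraic'' means defined over the field of real
algebraic numbers. Let $G$ be a subgroup of finite index in the real points of
a semisimple linear algebraic group over this field. The set of conjugacy
classes of reductive representations $\pi_1(S)\to G$ can be realized as a
closed semialgebraic subset of some $\R^N$; see~\cite{RS,BIPP4}. In this model,
semialgebraic conjugation-invariant conditions on representations define
semialgebraic subsets, and $\Mod(S)$ acts by semialgebraic homeomorphisms. We
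let $\Xi$ be a closed semialgebraic $\Mod(S)$-invariant subset. The spaces in
Theorem~\ref{A} are of this form~\cite{BIPP1,BGLPW,GLW}.
\end{conv}

We recall the description of the real spectrum by ultrafilters
\cite[Section~7.1]{BCR}. A point of $\Xi^{\mathrm{RSp}}$ is an ultrafilter $x$
in the Boolean algebra of semialgebraic subsets of $\Xi$. For such a subset $A$
put $\widetilde A=\{x:A\in x\}$. The sets $\widetilde U$, with $U$ open in
$\Xi$, form a countable basis of the topology. The subspace $\RSp$ of closed
points is compact and Hausdorff, hence metrizable, and $\Mod(S)$ acts on it by
homeomorphisms. Every semialgebraic set $A$ is a finite Boolean combination of
open ones, so $\widetilde A\cap\RSp$ is a Borel set.

\begin{defn}[Intersection type]
Write $\sigma(M)$ for the spectral radius of a matrix $M$. We say that $\Xi$ is
\emph{of intersection type} if there is a semialgebraic homomorphism
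$\tau:G\to GL(m,\R)$ with the following property. For every $[\rho]\in\Xi$ there
is a current $\mu_\rho\in\Curr^+(S)$ such that
\[
i(\mu_\rho,\alpha)=\log\Delta_\alpha(\rho),\qquad\text{where}\quad
\Delta_\alpha(\rho)=\sigma\big(\tau\rho(\gamma)\big)\,
\sigma\big(\tau\rho(\gamma)^{-1}\big),
\]
whenever $\gamma\in\pi_1(S)$ represents a curve $\alpha$.
\end{defn}

The next statement collects known results. Note that a constant factor in the
length function can be absorbed into $\mu_\rho$.

\begin{prop}\label{prop:examples}
The spaces in Theorem~\ref{A} are of intersection type.
\end{prop}

\begin{proof}
For a maximal representation $\rho$ into $Sp(2n,\R)$, let $\ell(\gamma)$ be the
sum of the logarithms of the $n$ largest moduli of eigenvalues of
$\rho(\gamma)$. There is a current whose intersection numbers with closed
geodesics are given by $\ell$. This is proved in~\cite{MZ} for closed surfaces
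and in~\cite{BIPP3} for surfaces of finite area. For non-peripheral
$\gamma\ne1$ the matrix $\rho(\gamma)$ has no eigenvalue of modulus
one~\cite{BP}, so $\ell(\gamma)>0$. Take for $\tau$ the $n$-th exterior power of
the standard representation.

For a Hitchin representation, let $\ell(\gamma)$ be the logarithm of the ratio
of the largest to the smallest modulus of an eigenvalue. This is positive for
$\gamma\ne1$, and is given by a current~\cite{MZ}. Take for $\tau$ the adjoint
representation.

A $\Theta$-positive representation is $\Theta$-Anosov~\cite{GLW}, and the
cross-ratio associated with a fundamental weight $\omega_\theta$, for
$\theta\in\Theta$, is positive~\cite{BGLPW}. By~\cite{MZ} the periods of this
cross-ratio are the intersection numbers of a current. The period of
$\gamma\ne1$ is the sum of the values of $\omega_\theta$ on the Jordan
projections of $\rho(\gamma)$ and $\rho(\gamma)^{-1}$, and it is positive by the
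Anosov property. Take for $\tau$ an irreducible representation whose highest
restricted weight is a multiple of $\omega_\theta$.
\end{proof}

Together with Proposition~\ref{prop:examples}, the following result implies
Theorem~\ref{A}.

\begin{thm}\label{thm:rsp}
If $\Xi$ is of intersection type, then the action of $\Mod(S)$ on $\RSp$ is
topologically amenable.
\end{thm}

\begin{proof}
Let $\alpha,\beta$ be curves and let $t=a/b$, with $a,b$ positive integers. The
set
\[
A(\alpha,\beta,t)=\{[\rho]\in\Xi: r_{\mu_\rho}(\alpha,\beta)<t\}
=\{[\rho]\in\Xi:\Delta_\alpha(\rho)^b<\Delta_\beta(\rho)^a\}
\]
is semialgebraic, because the spectral radius is a semialgebraic function of a
matrix. These sets increase with $t$. For $x\in\RSp$ define
\[
f(x)(\alpha,\beta)=\inf\{t\in\mathbb Q_{>0}:A(\alpha,\beta,t)\in x\}
\in[0,\infty],
\]
where the infimum of the empty set is $\infty$. Each condition
$A(\alpha,\beta,t)\in x$ is Borel in $x$, so
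$f:\RSp\to[0,\infty]^{\cS\times\cS}$ is Borel. It is equivariant, since
$\phi A(\alpha,\beta,t)=A(\phi\alpha,\phi\beta,t)$.

It remains to show that $f(x)\in\cR(S)$. Let $J$ be a neighborhood of
$f(x)(\alpha,\beta)$ in $[0,\infty]$. If this value is positive and finite,
choose rationals $s,t$ with $0<s<f(x)(\alpha,\beta)<t$ and $[s,t]\subseteq J$.
Then $A(\alpha,\beta,t)-A(\alpha,\beta,s)$ belongs to $x$. If the value is $0$,
use $A(\alpha,\beta,t)$ for small $t$; if it is $\infty$, use
$\Xi-A(\alpha,\beta,s)$ for large $s$. In each case $x$ contains a set on which
$r_{\mu_\rho}(\alpha,\beta)\in J$. Finitely many members of $x$ have a common
point, so every neighborhood of $f(x)$ in the product topology contains some
$r_{\mu_\rho}$. Hence $f(x)\in\cR(S)$, and Theorem~\ref{thm:ratio} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Suppose that $H\le\Mod(S)$ preserves a probability measure. Integrating the
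maps of Definition~\ref{defn:amen} against it, we get an asymptotically
$H$-invariant sequence in $\Prob(\Mod(S))$. Since $H$ acts freely on $\Mod(S)$,
it is amenable. Amenable subgroups of $\Mod(S)$ are virtually
abelian~\cite{Iv}. The statement about crossed products holds for every
amenable action \cite[Theorem~4.3.4]{BO}.
\end{proof}

\section{The minimal set}

A measured lamination with minimal filling support meets every curve, and so it
lies in $\Curr^+(S)$. Let $\mathcal M\subseteq\cR(S)$ be the closure of the set
of points $r_\lambda$, where $\lambda$ ranges over these laminations. It is
non-empty, closed and invariant. To prove Theorem~\ref{C} we use the parabolic
dynamics of a single Dehn twist, as Kapovich and Lustig~\cite{KL} do for the
action of $Out(F_k)$ on currents.

\begin{thm}
Every non-empty closed $\Mod(S)$-invariant set $K\subseteq\cR(S)$ contains
$\mathcal M$. The map $r\mapsto[L_{r,S}]$ restricts to a continuous equivariant
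surjection $\mathcal M\to\PML(S)$, whose fiber over a lamination $[\lambda]$
with minimal filling support is $\{r_\lambda\}$.
\end{thm}

\begin{proof}
We identify $\PML(S)$ with a compact subset of $\mathbb P\R^{\cS}$ by means of
intersection numbers. By Corollary~\ref{cor:leading}, the map
$q:\cR(S)\to\mathbb P\R^{\cS}$, $q(r)=[L_{r,S}|_{\cS}]$, is continuous and
equivariant.

Take $r\in K$ and a curve $\alpha$ with $L_{r,S}(\alpha)>0$, and let $D$ be the
Dehn twist about $\alpha$. For every curve $\beta$ we have
$\frac1nD^{-n}\beta\to i(\alpha,\beta)\,\alpha$ in $\ML(S)$, and therefore
\[
\lim_{n\to\infty}\tfrac1nL_{r,S}(D^{-n}\beta)
=L_{r,S}(\alpha)\,i(\alpha,\beta).
\]
Thus $q(D^nr)\to[\alpha]$. So the compact invariant set $q(K)$ meets $\PML(S)$,
and by minimality it contains $\PML(S)$.

Suppose that $q(r')=[\lambda]$, where $\lambda$ has minimal filling support.
Then $L_{r',S}$ is positive on all curves, and
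Proposition~\ref{prop:leading}(1) gives $r'=r_\lambda$. Hence $K$ contains every
such $r_\lambda$, and so $\mathcal M\subseteq K$. Finally,
$q(\mathcal M)\subseteq\PML(S)$ by continuity, and the case $K=\mathcal M$ of
the above gives equality.
\end{proof}

\section{Outlook}

Our argument needs lengths to be intersection numbers. For quasi-Fuchsian
groups this is no longer the case, and a curve may become parabolic at an
interior point of the character variety.

\begin{quest}
Let $S$ be closed. Does $\Mod(S)$ act amenably on the closure of the set of
quasi-Fuchsian characters in the real spectrum compactification of the
$PSL(2,\mathbb C)$-character variety?
\end{quest}

For free groups, ratios of lengths are not enough. Write
$F_N=A*\langle c\rangle$ with $N\ge3$, and let the length of the petal $c$ of a
rose tend to infinity while the other petals stay fixed. The limiting ratios
are preserved by all automorphisms that fix $A$ pointwise and send $c$ to $cu$
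with $u\in A$, and these form a non-abelian free group. Differences of lengths
do detect these automorphisms.

\begin{quest}
Record, for a point of Outer space, the signs of all integer linear
combinations of translation lengths, and take the closure of the resulting set
of sign vectors. Is the action of $Out(F_N)$ on this compact space
topologically amenable?
\end{quest}

An explicit amenable compact $Out(F_N)$-space of a different kind is
constructed in~\cite{BGH}.

\begin{thebibliography}{BGLPW}

\bibitem[BGH]{BGH} M.~Bestvina, V.~Guirardel and C.~Horbez, \emph{Boundary
amenability of $Out(F_N)$}, arXiv:1705.07017.

\bibitem[BGLPW]{BGLPW} J.~Beyrer, O.~Guichard, F.~Labourie, M.~B.~Pozzetti and
A.~Wienhard, \emph{Positivity, cross-ratios and the Collar Lemma},
arXiv:2409.06294.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic
geometry}, Springer, 1998.

\bibitem[Bo86]{Bo86} F.~Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de
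dimension 3}, Ann. of Math. \textbf{124} (1986), 71--158.

\bibitem[Bo88]{Bo88} F.~Bonahon, \emph{The geometry of Teichm\"uller space via
geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[BO]{BO} N.~Brown and N.~Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[Br]{Br} G.~Brumfiel, \emph{The real spectrum compactification of
Teichm\"uller space}, Contemp. Math. \textbf{74} (1988), 51--75.

\bibitem[BIPP1]{BIPP1} M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti,
\emph{The real spectrum compactification of character varieties:
characterizations and applications}, C. R. Math. \textbf{359} (2021), 439--463;
arXiv:2005.00120.

\bibitem[BIPP2]{BIPP2} M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti,
\emph{Currents, systoles, and compactifications of character varieties},
Proc. London Math. Soc. \textbf{123} (2021).

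\bibitem[BIPP3]{BIPP3} M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti,
\emph{Positive crossratios, barycenters, trees and applications to maximal
representations}, Groups Geom. Dyn. \textbf{18} (2024).

\bibitem[BIPP4]{BIPP4} M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti,
\emph{The real spectrum compactification of character varieties},
arXiv:2311.01892.

\bibitem[BP]{BP} M.~Burger and M.~B.~Pozzetti, \emph{Maximal representations,
non-Archimedean Siegel spaces, and buildings}, Geom. Topol. \textbf{21} (2017).

\bibitem[CB]{CB} A.~Casson and S.~Bleiler, \emph{Automorphisms of surfaces after
Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de
Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[GLW]{GLW} O.~Guichard, F.~Labourie and A.~Wienhard, \emph{Positivity
and representations of surface groups}, arXiv:2106.14584.

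\bibitem[Ham]{Ham} U.~Hamenst\"adt, \emph{Geometry of the mapping class groups
I: Boundary amenability}, Invent. Math. \textbf{175} (2009), 545--609.

\bibitem[Iv]{Iv} N.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups},
Amer. Math. Soc., 1992.

\bibitem[KL]{KL} I.~Kapovich and M.~Lustig, \emph{The actions of $Out(F_k)$ on
the boundary of Outer space and on the space of currents: minimal sets and
equivariant incompatibility}, arXiv:math/0605548.

\bibitem[Ke]{Ke} A.~Kechris, \emph{Classical descriptive set theory}, Springer,
1995.

\bibitem[Kid]{Kid} Y.~Kida, \emph{The mapping class group from the viewpoint of
measure equivalence theory}, Mem. Amer. Math. Soc. \textbf{196} (2008).

\bibitem[MZ]{MZ} G.~Martone and T.~Zhang, \emph{Positively ratioed
representations}, Comment. Math. Helv. \textbf{94} (2019), 273--345.

\bibitem[Oz]{Oz} N.~Ozawa, \emph{Boundary amenability of relatively hyperbolic
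groups}, Topology Appl. \textbf{153} (2006), 2624--2630.

\bibitem[RS]{RS} R.~Richardson and P.~Slodowy, \emph{Minimum vectors for real
reductive algebraic groups}, J. London Math. Soc. \textbf{42} (1990), 409--429.

\end{thebibliography}

\end{document}
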